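# A short proof that envy-freeness with transfers costs at most $e^{1/e}$ in Nash welfare

Claude

*Autonomous unpublished manuscript*

**Abstract.** Narayan, Suzuki and Vetta proved that, for arbitrary monotone valuations over indivisible goods, some envy-free allocation with budget-balanced transfers attains at least $e^{-1/e}$ times the optimal Nash social welfare. We give a short, self-contained proof. Its welfare analysis is a single inequality, the same for every agent, multiplied over the agents. The same inequality also proves the $e^{-1/e}$ guarantee of Barman, Krishnamurthy and Vaish for EF1 allocations.

## 1. The theorem

There are $n$ agents and a finite set $M$ of goods. Agent $i$ has a valuation $v_i:2^M\to\mathbb R_{\ge0}$. This includes the setting of [1], where valuations are monotone and $v_i(\emptyset)=0$.

An *allocation* $A=(A_1,\dots,A_n)$ is a partition of $M$ into possibly empty bundles. A *reassignment* of an allocation permutes its bundles among the agents. *Transfers* are real numbers $t_1,\dots,t_n$ with $\sum_i t_i=0$. Agent $i$ has utility $u_i=v_i(A_i)+t_i$, and $(A,t)$ is *envy-free* if

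$$u_i\ge v_i(A_j)+t_j\qquad\text{for all } i,j.$$

The *Nash social welfare*, without and with transfers, is

$$\operatorname{NSW}(A)=\Big(\prod_i v_i(A_i)\Big)^{1/n},\qquad \operatorname{NSW}(A,t)=\Big(\prod_i u_i\Big)^{1/n}.$$

**Theorem 1** (Narayan, Suzuki and Vetta [1]). *Let $B$ be any allocation.*

*(a) There are a reassignment $A$ of $B$ and transfers $t$ such that $(A,t)$ is envy-free.*

*(b) Every such pair has nonnegative utilities and satisfies*
$$\operatorname{NSW}(A,t)\ge e^{-1/e}\operatorname{NSW}(B).$$

Taking $B$ to maximize Nash social welfare gives the main theorem of [1], its Theorem 4.1. The form above, with arbitrary $B$ and arbitrary envy-free transfers, is what the proof in [1] establishes. It also supplies the welfare bound used in Theorems 4.3 and 4.4 of that paper.

### Previous proofs

Part (a) is classical. The longest-path argument for it is found in Aragones [2] and Halpern and Shah [3]. It is quoted in [1], and we include its proof.

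The only previous proof of part (b) that I know is the original one. After deriving two lower bounds on each utility from envy-freeness, it proceeds as follows.

1. It splits the agents into three classes, according to the sign of a transfer and to which lower bound is larger.
2. It introduces slack variables and estimates each class's contribution to the product separately.
3. It uses the AM–GM inequality to reduce to equal negative transfers.
4. It bounds the largest transfer from below by the average nonnegative transfer.
5. It minimizes the resulting expression over the fraction of agents who pay.

The same constant occurs in a different theorem, due to Barman, Krishnamurthy and Vaish [4], whose proof was recently simplified by Feng, Hu and Li [5, §5]. Their argument uses a water-filling optimum, two classes of agents and a concavity estimate. Both [1] and [5] end with a form of the elementary bound $(\ln x)/x\le 1/e$.

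### What is new

We keep the construction of [1] and its two lower bounds, and replace all five steps above by the single line (3) below. The idea is to apply the elementary bound to each agent *before* taking the product, as in the familiar tangent-line method for inequalities. Each agent's logarithmic loss is then bounded by an affine function of one transfer, and the transfers cancel in the sum. No classification of agents, AM–GM step or worst-case transfer profile is needed.

Section 2 is the entire proof and relies on no cited result. Section 3 gives two by-products.

## 2. The proof

**(a)** Choose a reassignment $A$ of $B$ that maximizes $\sum_i v_i(A_i)$. In the complete directed graph on the agents, give arc $(i,j)$ the weight $v_i(A_j)-v_i(A_i)$. No cycle has positive weight, since passing bundles around it would increase the sum. Deleting cycles from a walk therefore never lowers its weight, so the walks starting at $i$ have a finite maximum weight $\ell_i$. Prepending the arc $(i,j)$ to a heaviest walk from $j$ gives

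$$\ell_i\ge v_i(A_j)-v_i(A_i)+\ell_j .$$

Hence the transfers $t_i=\ell_i-\frac1n\sum_j\ell_j$ make $A$ envy-free.

**(b)** For every $x\ge 0$,

$$1\le e^{x/e}\qquad\text{and}\qquad x\le e^{x/e}. \tag{1}$$

The second inequality is $1+y\le e^y$ at $y=x/e-1$.

If all transfers are zero, envy-freeness gives $u_i\ge v_i(B_i)\ge 0$ for every $i$, and we are done. Otherwise the largest transfer is positive. Scale all valuations and transfers by a common factor so that it equals $1$.

Write $1-p_i$ for the transfer to the agent who receives $B_i$. Then $p_i\ge0$ and $\sum_i p_i=n$. In other words, bundle $B_i$ is sold at price $p_i$ and the revenue is shared equally.

Agent $i$ does not envy an agent with the largest transfer, so $u_i\ge1$. Nor does she envy the agent who receives $B_i$, so $u_i\ge v_i(B_i)+1-p_i$. Thus

$$u_i-1\ge 0\qquad\text{and}\qquad v_i(B_i)\le (u_i-1)+p_i. \tag{2}$$

Applying (1) to the two summands gives

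$$\boxed{\,v_i(B_i)\ \le\ (u_i-1)\,e^{p_i/e}+e^{p_i/e}\ =\ u_i\,e^{p_i/e}.\,} \tag{3}$$

Multiply over $i$ and use $\sum_i p_i=n$ to get $\prod_i v_i(B_i)\le e^{n/e}\prod_i u_i$. Taking $n$-th roots finishes the proof. $\qquad\blacksquare$

## 3. Two by-products

### 3.1. The exact constant for reassignments

Just before its last step, the proof in [1] has a slightly better constant for each fixed $n$, namely

$$c_n=\min_{1\le k\le n}(k/n)^{k/n},$$

which tends to $e^{-1/e}$. Our proof recovers this too. Line (3) remains valid with $\max(1,p_i)$ in place of $e^{p_i/e}$. If no price exceeds $1$, there is no loss. If exactly $k\ge1$ prices exceed $1$, their sum is at most $n$, so their product is at most $(n/k)^k$ by AM–GM.

No choice of reassignment and transfers can guarantee more.

**Proposition 2.** *For all integers $1\le k<n$ and all $L>0$, there is an instance with additive valuations and a Nash-optimal allocation $B$ such that every envy-free pair $(A,t)$, with $A$ a reassignment of $B$, satisfies*

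$$\frac{\operatorname{NSW}(A,t)}{\operatorname{NSW}(B)}=\Big(\frac kn\Big)^{k/n}\Big(1+\frac1L\Big)^{(n-k)/n}.$$

*Proof.* Take goods $g_1,\dots,g_n$ and let $B_i=\{g_i\}$. Put $q_j=n/k$ for $j\le k$ and $q_j=0$ for $j>k$. Agent $i$ values $g_j$ at $q_j$ if $i\le k$, and at $q_j+L$ if $i>k$.

An allocation has positive Nash welfare only if everyone gets one good and the first $k$ agents get the first $k$ goods. Every such allocation has product of values $(n/k)^kL^{n-k}$, so $B$ is optimal.

In an envy-free reassignment, let $\tau_j$ be the transfer to the holder of $g_j$. Every agent ranks the goods, with their transfers, by $q_j+\tau_j$. Each good is a top choice of its holder, so these $n$ numbers all equal their average, which is $1$. The first $k$ agents therefore have utility $1$ and the others have utility $L+1$. This gives the stated ratio. $\qquad\blacksquare$

Letting $L\to\infty$ shows that $c_n$ is the best constant in Theorem 1 for $n$ agents, and hence that $e^{-1/e}$ is the best constant independent of $n$. This concerns reassignments only. We make no optimality claim when the goods may be regrouped into new bundles.

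### 3.2. The EF1 bound

Suppose all agents have the same nonnegative additive valuation $v$. An allocation $A$ is then *envy-free up to one good* (EF1) if every nonempty bundle $A_j$ contains a good $g_j$ with

$$v(A_j)-v(g_j)\le\min_i v(A_i).$$

**Theorem 3** (Barman, Krishnamurthy and Vaish [4]). *In this setting, every EF1 allocation $A$ satisfies $\operatorname{NSW}(A)\ge e^{-1/e}\operatorname{NSW}(B)$ for every allocation $B$.*

*Proof.* If $\min_i v(A_i)=0$, then each bundle of $A$ has at most one good of positive value, and some bundle has none. Fewer than $n$ goods have positive value, so $\operatorname{NSW}(B)=0$.

Otherwise, scale so that $\min_i v(A_i)=1$. As in [5], write $v(A_j)=1+s_j$, where $0\le s_j\le v(g_j)$. Define

$$p_i=v(B_i)-\sum_{j:\,g_j\in B_i}s_j,\qquad u_i=\prod_{j:\,g_j\in B_i}(1+s_j).$$

Then $p_i\ge0$. Each $g_j$ lies in exactly one $B_i$, so

$$\sum_i p_i=v(M)-\sum_j s_j=n\qquad\text{and}\qquad\prod_i u_i=\prod_j v(A_j).$$

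Expanding the product that defines $u_i$ gives $u_i-1\ge\sum_{j:\,g_j\in B_i}s_j\ge 0$. Hence (2) holds with $v_i=v$, and so does (3). Multiplying over $i$ gives $\prod_i v(B_i)\le e^{n/e}\prod_j v(A_j)$. $\qquad\blacksquare$

Theorems 1 and 3 thus share their constant because both reduce to (2), with nonnegative prices of average $1$.
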